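\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\f}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Ideals: plurisubharmonic majorants]
{The problem of ideals of $H^\infty$: plurisubharmonic majorants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which conditions $|\tau|\le\Phi(f_1,\dots,f_n)$ force a function $\tau\in H^\infty$ into the ideal generated by $f_1,\dots,f_n$. Treil proved that $\Phi=e^{\f}\psi(-\f)$ has this property if $\f(w)=\ln|w|^2$ and $\psi$ is any bounded, non-increasing, integrable function. We show that $\ln|w|^2$ can be replaced by every plurisubharmonic $\f$ such that $e^{-2\f}$ is non-integrable at the origin on each two-dimensional subspace. Among the $\f$ with continuous $e^\f$, no other will do. For example, $|f|^2$ can be replaced by $|f_1|^p+|f|^q$, where $1<p\le2$ and $1/p+1/q=1$. For two generators we also give a necessary and sufficient integral test, with no logarithmic gap, for all continuous majorants $\Phi(|f_1|,|f_2|)$ with plurisubharmonic logarithm.
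\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Notation}

\begin{list}{}{\setlength{\labelwidth}{55pt}\setlength{\leftmargin}{62pt}\setlength{\itemsep}{.3pc}}
\item[$\D$, $\T$] unit disc and unit circle; $\int_\T$ is the mean over $\T$, and $dA$ is area measure;
\item[$\B$] open unit ball of $\C^n$;
\item[$\Delta$] the operator $\p\pb$ in one complex variable;
\item[$H^\infty_E$] bounded analytic functions in $\D$ with values in a separable Hilbert space $E$, whose norm is denoted by $|\cdot|$;
\item[$I(f)$] the ideal $\{gf: g\in H^\infty_{E^*}\}$ generated by the entries of $f\in H^\infty_E$;
\item[{$[k]$}] supremum of the Green potential of a function $k\ge0$,
\[
[k]:=\sup_{z_0\in\D}\frac2\pi\int_\D k(z)\ln\Bigl|\frac{1-\bar z_0z}{z-z_0}\Bigr|\,dA(z);
\]
\item[$\lesssim$, $\asymp$] one-sided and two-sided estimates up to constant factors.
\end{list}

Vectors of $E$ are columns, vectors of $E^*$ are rows, and $w^*=\langle\,\cdot\,,w\rangle$. A \emph{plane} is a two-dimensional complex linear subspace of $\C^n$. We write psh for plurisubharmonic.

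\setcounter{section}{-1}
\section{Introduction and main results}

Let $\Phi\ge0$ be a bounded function on a bounded domain $\Omega\subset\C^n$. We call the majorant $\Phi$ \emph{admissible} if, for all analytic $f:\D\to\Omega$ and $\tau\in H^\infty$, the condition
\[
|\tau(z)|\le\Phi(f(z))\qquad\forall z\in\D
\]
implies $\tau\in I(f)$. The problem of ideals, which grew out of Carleson's corona theorem, asks which majorants are admissible.

Rao \cite{Rao} showed that $|w|$ is not admissible, and Wolff showed that $|w|^3$ is, see \cite[Ch.~VIII]{Gar}. The critical power is $2$, and $|w|^2$ itself fails by a theorem of Treil \cite{T02}. After work of Cegrell \cite{Ceg}, Lin \cite{Lin} and Pau \cite{Pau} on logarithmic corrections, Treil \cite{T07} proved that
\begin{equation}\label{treil}
\Phi(w)=|w|^2\psi(\ln|w|^{-2})
\end{equation}
is admissible, even for infinitely many generators, whenever $\psi$ is a \emph{gauge}. By this we mean a bounded non-increasing function $\psi\ge0$ on $[0,\infty)$ with $\int_0^\infty\psi<\infty$; we put $\psi(x)=\psi(0)$ for $x<0$ and $\psi(\infty)=0$. Hartz and Wick \cite{HW} gave a second proof. To our knowledge \eqref{treil} is the best published condition.

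These majorants depend only on $|w|$. Our main result shows that they are one case of a general theorem. What matters about $|w|^2$ is that the integral of $|w|^{-4}$ diverges at the origin of $\C^2$.

\begin{thm}\label{main}
Let $n\ge2$ and let $\f$ be psh in a neighborhood of $\overline\B\subset\C^n$. Consider the condition
\begin{equation}\label{NI}
\int_{\Lambda\cap r\B}e^{-2\f}=\infty\qquad\text{for every plane $\Lambda$ and every } r\in(0,1).
\end{equation}
\begin{enumerate}
\item If \eqref{NI} holds, then $e^{\f}\psi(-\f)$ is admissible on $\B$ for every gauge $\psi$.
\item Let $e^\f$ be continuous. If $e^{\f}\psi(-\f)$ is admissible for one gauge with $\ln\psi(x)=o(x)$ as $x\to\infty$, then \eqref{NI} holds.
\end{enumerate}
\end{thm}

The majorant \eqref{treil} corresponds to $\f=\ln|w|^2$. We deduce part (1) from the following model case, which allows infinitely many generators. For $f_0=0$ and $q=2$ it is the main theorem of \cite{T07}.

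\begin{thm}\label{pq}
Let $1<p\le2$, $1/p+1/q=1$, and let $\psi$ be a gauge. Let $f_0,\tau\in H^\infty$ and $F\in H^\infty_E$ satisfy
\[
|\tau|\le\rho\,\psi(\ln\rho^{-1})\quad\text{in }\D,\qquad\text{where }\rho=|f_0|^p+|F|^q .
\]
Then $\tau=g_0f_0+GF$ for some $g_0\in H^\infty$ and $G\in H^\infty_{E^*}$.
\end{thm}

For a particular $\f$ an integrable $\psi$ may be more than is needed. For two generators, and majorants depending on their moduli, we find the exact answer.

\begin{thm}\label{two}
Let $\Phi(r_1,r_2)$ be continuous on $[0,1]^2$, positive on $(0,1]^2$ and non-decreasing in each variable, and let $\ln\Phi$ be a convex function of $(\ln r_1,\ln r_2)$. Put
\[
L(t)=\int_0^t\frac{e^{-t}\,dx}{\Phi(e^{-x},e^{x-t})} .
\]
Then $\Phi(|w_1|,|w_2|)$ is admissible on $\D^2$ if and only if $\Phi\lesssim r_1$, or $\Phi\lesssim r_2$, or
\begin{equation}\label{test}
\int_1^\infty\frac{dt}{L(t)}<\infty .
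\end{equation}
\end{thm}

\begin{rem}
For $n=2$, condition \eqref{NI} says that the log canonical threshold of $\f$ at $0$ is at most $1$. For instance, the threshold of the cusp is $5/6$, so $|w_1^2-w_2^3|^s$ is admissible for $s>5/6$ and not for $0<s<5/6$.
\end{rem}

\begin{rem}
Let $\psi>0$ be continuous and non-increasing, with $\ln\psi$ convex, and let $\Phi=\rho\,\psi(\ln\rho^{-1})$.

For $\rho=\max(r_1^p,r_2^q)$ we have $L(t)=\int_0^te^{s-t}ds/\psi(s)$, and \eqref{test} becomes $\int^\infty\psi<\infty$. So the integrability of $\psi$ cannot be dropped from Theorem~\ref{pq} for any $p$. For $p=2$ this is the conjecture of \cite[Section 4.1]{T07}, restricted to log-convex $\psi$.

For $\rho=\max(r_1^3,r_1r_2,r_2^3)$ we have $L(t)\asymp t/\psi(t)$, and the criterion is the much weaker condition $\int^\infty\psi(t)\,dt/t<\infty$.

The logarithm may also be put on one generator only. The majorant $r_1^2+r_2^2(\ln (e/r_2))^{-b}$, $b\ge0$, has $L(t)\asymp t^{b/2}$, so it is admissible exactly when $b>2$.
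\end{rem}

\begin{rem}
Part (2) of Theorem~\ref{main} needs some regularity. In $\C^2$ let $\f=\sum_k\e_k\ln|(w_1-a_k)(w_2-a_k)|$, where $\e_k>0$, $\sum\e_k<1$, $a_1=0$ and $\{a_k\}$ is dense in $\D$. Then $e^{-2\f}$ is locally integrable. But $|\tau|\le e^{\f(f)}$ forces $\tau\equiv0$ unless $f$ is a non-zero constant.
\end{rem}

\begin{rem}\label{shift}
If $\psi$ is a gauge, so is $e^C\psi(\,\cdot-C)$ for $C\ge0$. Hence, if $\f_1\le\f_2+C$, then $e^{\f_1}\psi(-\f_1)\le e^{\f_2}\tilde\psi(-\f_2)$ for another gauge $\tilde\psi$.
\end{rem}

\section{Reduction to the main estimate}

We first recall how the equation $gf=\tau$ reduces to bounds for two Green potentials. By the Riesz representation theorem,
\begin{equation}\label{riesz}
[k]\le K\quad\text{if $k\le\Delta V$ for a subharmonic $V$ with $0\le V\le K$.}
\end{equation}
Uchiyama's lemma, see \cite[Appendix 3]{Nik}, states that
\begin{equation}\label{uch}
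\int_\D k|h|^2\ln\frac1{|z|}\,dA\lesssim[k]\,\|h\|_2^2
\end{equation}
for scalar or vector $h\in H^2$. Define $\iota_f:\bigwedge^2E^*\to E^*$ by $\iota_f(\xi\wedge\xi')=(\xi f)\xi'-(\xi'f)\xi$. Then $(\iota_f\lambda)f=0$ and $|\iota_f\lambda|\le|f||\lambda|$. The next lemma is Wolff's argument.

\begin{lm}\label{wolff}
Let $f$ and $\tau$ be analytic near $\overline\D$. Let $g^0$ and $\omega$ be smooth near $\overline\D$, with $g^0f=\tau$ and $\pb g^0=\iota_f\omega$. Then $gf=\tau$ for some $g\in H^\infty_{E^*}$ with
\[
\|g\|_\infty\le\|g^0\|_\infty+C\|f\|_\infty\bigl([\,|\omega|^2]^{1/2}+[\,|\p\omega|\,]\bigr),
\]
where $C$ is an absolute constant.
\end{lm}

\begin{proof}
Let $K=[\,|\omega|^2]^{1/2}+[\,|\p\omega|\,]$, and take a smooth $\lambda$ with $\pb\lambda=\omega$. Let $h$ be a polynomial with values in $\bigwedge^2E$ and $h(0)=0$. Green's formula, with the bilinear pairing, gives
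\[
\int_\T(\lambda,h)=\frac2\pi\int_\D\bigl((\p\omega,h)+(\omega,h')\bigr)\ln\frac1{|z|}\,dA .
\]
Write $h=h_1h_2$, where $h_1$ is scalar and outer and $|h_1|^2=|h|$ on $\T$. We apply the Cauchy--Schwarz inequality, \eqref{uch}, and the bound $\int|h_j'|^2\ln\frac1{|z|}dA\lesssim\|h_j\|_2^2$. They show that the right side is at most $CK\|h\|_1$ in modulus. By duality, $|\lambda-\lambda_1|\le CK$ on $\T$ for some bounded analytic $\lambda_1$. Take $g=g^0-\iota_f(\lambda-\lambda_1)$.
\end{proof}

For $U=\ln|f|^2$, the first estimate below corresponds to the correcting factor of \cite[Section 2]{T07}, and the second to the new Carleson measure of \cite{HW}.

\begin{lm}\label{corr}
Let $U\le0$ be smooth and subharmonic near $\overline\D$, and let $\tau\not\equiv0$ be analytic there. Suppose that $R:=|\tau|e^{-U}\le\psi(-U)$ for a gauge $\psi$. Then $[R\,\Delta U]$ and $[R\,|\p\ln R|^2]$ are bounded by a constant depending only on $\psi$.
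\end{lm}

\begin{proof}
Averaging $\psi(\,\cdot-s)$ over $0<s<1$ with a smooth density, we may assume that $\psi$ is smooth. The function $M(s)=\int_{-s}^\infty\psi$ is convex and bounded on $(-\infty,0]$, and $\Delta M(U)\ge\psi(-U)\Delta U\ge R\,\Delta U$. Next, $\Delta R=R|\p\ln R|^2-R\,\Delta U$, with no masses at the zeros of $\tau$ because $R$ is Lipschitz. Apply \eqref{riesz} to $M(U)$ and to $M(U)+R$.
\end{proof}

\section{Main estimate: conjugate exponents}

In this section we prove Theorem~\ref{pq}. Put $a=q-1\ge1$, so that $pa=q$, and let
\[
U=\frac p2\ln\bigl(|f_0|^2+|F|^{2a}\bigr).
\]
Then $e^U\asymp\rho$. By Remark~\ref{shift} we may assume that $|f_0|,|F|\le1/2$ and $|\tau|\le e^U\psi(-U)$. We may also assume $\tau\not\equiv0$.

The bound for $\tau$ persists if we dilate the argument $z$, and also if we add a small constant entry $\e$ to $F$. Our estimates will depend only on $p$ and $\psi$. By normal families we may therefore assume that the data are analytic near $\overline\D$, that $F$ has no zeros there, and that $U\le0$. Let $R=|\tau|e^{-U}$ and
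\[
v=\ln|f_0|^2-a\ln|F|^2,\qquad \alpha^2=e^v|\p v|^2,\qquad\beta^2=\Delta\ln|F|^2=\frac{|F\wedge F'|^2}{|F|^4}.
\]
(If $f_0\equiv0$, put $v=-\infty$ and $\alpha=0$.) We have $2U=q\ln|F|^2+p\ln(1+e^v)$, and $\Delta v=-a\beta^2$ off the zeros of $f_0$. Therefore
\[
\Delta U=\frac p2\Bigl(\frac{a\beta^2}{1+e^v}+\frac{\alpha^2}{(1+e^v)^2}\Bigr),
\]
and in particular
\begin{equation}\label{curv}
\alpha^2+\beta^2\lesssim\Delta U\qquad\text{on }\{v\le1\}.
\end{equation}

Let $c=c(v)\in[0,1]$ be a fixed smooth function of $v$, equal to $0$ for $v\le0$ and to $1$ for $v\ge1$. Then $|\p c|\lesssim\alpha$ and $|\Delta c|\lesssim\alpha^2+\beta^2$. Let $f=(f_0,F)$, let $e_0$ be the coordinate functional with $e_0f=f_0$, and let $\gamma=F^*/|F|^2$. Put
\[
g^0=\tau\Bigl(c\,\frac{e_0}{f_0}+(1-c)\gamma\Bigr).
\]
Clearly $g^0f=\tau$. Also $|g^0|\lesssim1$, because $e^U\asymp|f_0|^p$ for $v\ge0$ and $e^U\asymp|F|^q$ for $v\le1$. Since $\gamma f=1$ and $(\pb\gamma)f=0$, we have $\pb g^0=\iota_f\omega$ with
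\[
\omega=b_1\,\pb c\;F^*\wedge e_0+(1-c)\,b_2\,F^*\wedge(F')^*,\qquad
b_1=\frac{\tau}{f_0|F|^2},\quad b_2=\frac{\tau}{|F|^4}.
\]
The first term is supported in $\{0\le v\le1\}$, where $|b_1||F|\asymp R$. The second is supported in $\{v\le1\}$, where $|b_2||F|^2\asymp R|F|^{a-1}$. By \eqref{curv},
\[
|\omega|^2\lesssim R^2\Delta U\lesssim R\,\Delta U .
\]

Both wedge products are antianalytic, so $\p$ acts only on the scalar factors. We compute
\begin{align*}
\p b_1/b_1&=2\,\p\ln R+p\,\p\ln(1+e^v)-\p v,\\
\p b_2/b_2&=2\,\p\ln R+p\,\p\ln(1+e^v)+\p s,\qquad s:=(a-1)\ln|F|^2 .
\end{align*}
Here $|\p\ln(1+e^v)|\le\alpha$, and $|\p v|\le\alpha$ for $v\ge0$. Since $|F|^{a-1}=e^{s/2}$, \eqref{curv} gives
\[
|\p\omega|\lesssim R\,\Delta U+R\,|\p\ln R|^2+R\,e^s|\p s|^2 .
\]
The function $s\le0$ is subharmonic, so $e^s|\p s|^2\le\Delta e^s$ and $[e^s|\p s|^2]\le1$. Lemma~\ref{corr} now bounds $[\,|\omega|^2]$ and $[\,|\p\omega|\,]$, and Lemma~\ref{wolff} finishes the proof. \hfill\qed

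\section{Non-integrable singularities}

Part (1) of Theorem~\ref{main} reduces to Theorem~\ref{pq} by the following statement. For $n=2$ it is essentially due to Favre and Jonsson \cite[Section 5]{FJ}.

\begin{prop}\label{structure}
Let $\f\not\equiv-\infty$ be psh in a ball containing $\overline\B$, and assume \eqref{NI}. Then there is $u$, analytic near $\overline\B$ and with $u(0)=0$, such that one of the following holds on $\B$:
\begin{enumerate}
\item[(a)] $e^\f\lesssim|u|$;
\item[(b)] $e^\f\lesssim(|u|^{1/a}+|w|)^{a+1}$ for some $a\ge1$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}, part (1)]
If $\f\equiv-\infty$ on $\B$, then $\tau=0$. Otherwise take $u$ from the proposition. We can write $u=\sum w_ju_j$ with $u_j$ bounded and analytic in $\B$, so $u(f)\in I(f)$. In case (a), $u(f)$ divides $\tau$. In case (b), use Remark~\ref{shift} and Theorem~\ref{pq} with $f_0=u(f)$, $F=f$ and $q=a+1$.
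\end{proof}

\subsection{Multiplier ideals and Kiselman numbers}
The multiplier ideal $\cJ(\f)$ consists of the analytic germs $s$ for which $|s|^2e^{-2\f}$ is locally integrable. We use two known facts.
\begin{enumerate}
\item[(M1)] The sheaf $\cJ(\f)$ is coherent. If $s_1,\dots,s_l$ generate it at a point, then $e^\f\lesssim\sum|s_i|$ near this point (Nadel, Demailly; see \cite[Section 4]{DK}).
\item[(M2)] $\cJ(c\f)_0=\cJ(\f)_0$ for some $c>1$ (Guan and Zhou \cite{GZ}).
\end{enumerate}

Call a polynomial $u$ a \emph{coordinate} if $u(0)=0$ and $du(0)\ne0$. Complete it by linear functions $w'=(w'_1,\dots,w'_{n-1})$ to a local coordinate system. For $a\ge1$ let $P_r=\{|u|<r^a,\ |w'_i|<r\}$. The Kiselman number \cite{Kis} is
\[
\nu_{u,a}(\f)=\lim_{r\to0}\frac{\sup_{P_r}\f}{\ln r}.
\]
The supremum is convex in $\ln r$. Hence $\nu_{u,a}(\f)$ is the largest $\nu$ such that $e^\f\lesssim(|u|^{1/a}+|w|)^\nu$ near $0$. In particular, (b) holds as soon as $\nu_{u,a}(\f)\ge a+1$, and
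\begin{equation}\label{lip}
\nu_{u,a}\le\nu_{u,b}\le(b/a)\,\nu_{u,a}\qquad\text{for }a\le b .
\end{equation}

For an analytic germ $\sigma\ne0$ we write $\nu_{u,a}(\sigma)$ for $\nu_{u,a}(\ln|\sigma|)$. Give $u$ the weight $a$ and each $w'_i$ the weight $1$. Then $\nu_{u,a}(\sigma)$ is the least weight of a monomial of $\sigma$, and the terms of this weight make up the \emph{initial form} $\sigma_0$. The function $a\mapsto\nu_{u,a}(\sigma)$ is concave and piecewise linear, with rational break points. Its right derivative is the multiplicity of the factor $u$ in $\sigma_0$. Its left derivative, for $a>1$, is $\deg_u\sigma_0$.

\begin{lm}\label{approx}
For each integer $m\ge2$ there is a germ $\sigma_m\ne0$ such that
\[
|\nu_{u,a}(\sigma_m)-m\,\nu_{u,a}(\f)|\le3na\qquad\text{for all }u,a,
\]
and $|\sigma_m|^{-2/(m-1)}$ is non-integrable at $0$ on almost every plane.
\end{lm}

\begin{proof}
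The volume of $P_r$ is comparable to $r^{2A}$, where $A=a+n-1\le na$. If $s\in\cJ(c\f)_0$, $c>0$, the sub-mean inequality gives $\sup_{P_{r/2}}|s|^2\lesssim r^{-2A}\sup_{P_r}e^{2c\f}$. Thus
\begin{equation}\label{lower}
c\,\nu_{u,a}(\f)\le\nu_{u,a}(s)+a+n-1 .
\end{equation}
Let $s_i$ generate $\cJ(m\f)_0$. The mean of $|\sum c_is_i|^{-1}$ over unit vectors $(c_i)$ is a finite constant times $(\sum|s_i|^2)^{-1/2}$. By (M1) and Fubini's theorem, $e^{m\f}/|s|$ is integrable near $0$ for some $s=\sum c_is_i$. Then $\sup_{P_{r/2}}e^{m\f}\lesssim r^{-2A}\sup_{P_r}|s|$, that is, $\nu_{u,a}(s)\le m\nu_{u,a}(\f)+2A$. Since $\nu_{u,a}(w_1)\le a$, the germ $\sigma_m=w_1^{n-2}s$ has the first property.

For $k\ge0$, the mean of $\int_\Lambda k|w|^{2n-4}$ over all planes is a constant times $\int_{\C^n}k$. So $|\sigma_m|^2e^{-2m\f}$ is integrable near $0$ on almost every plane. The second property now follows from \eqref{NI} and H\"older's inequality, used as in \cite{DK}:
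\[
\int e^{-2\f}\le\Bigl(\int|\sigma_m|^2e^{-2m\f}\Bigr)^{1/m}\Bigl(\int|\sigma_m|^{-2/(m-1)}\Bigr)^{1-1/m}.\qedhere
\]
\end{proof}

\begin{lm}\label{contact}
Let $u,\tilde u$ be coordinates, and let $j\le\infty$ be their contact order, that is, the order at $0$ of $\tilde u|_{\{u=0\}}$. Then $\nu_{u,a}=\nu_{\tilde u,a}$ for $a\le j$. If $a,b>j$ and $\nu=\nu_{u,j}(\f)$, then
\begin{equation}\label{slopes}
\frac{\nu_{u,a}(\f)-\nu}{a-j}+\frac{\nu_{\tilde u,b}(\f)-\nu}{b-j}\le\frac\nu j .
\end{equation}
\end{lm}

\begin{proof}
For $a\le j$ we have $|u|+|w|^a\asymp|\tilde u|+|w|^a$ near $0$, which gives the first claim. By Lemma~\ref{approx} it suffices to prove \eqref{slopes} with an analytic germ $\sigma$ in place of $\f$. By concavity the two fractions are at most the right derivatives $d,\tilde d$ at $j$. Take initial forms for $\nu_{u,j}$. Then $\sigma_0$ is divisible by $u^d$ and by $(\tilde u_0)^{\tilde d}$. The forms $u$ and $\tilde u_0$ are coprime and have weight $j$, so $j(d+\tilde d)\le\nu_{u,j}(\sigma)$.
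\end{proof}

\subsection{Choice of the coordinate}
The next lemma follows Varchenko's construction of adapted coordinates \cite{Var}.

\begin{lm}\label{newton}
Let $k>0$, and let $\sigma\ne0$ be a germ such that $|\sigma|^{-2/k}$ is non-integrable at $0$ on almost every plane. Suppose that $\nu_{u,a}(\sigma)<k(a+1)$ for all $u,a$. Then for each integer $j\ge1$ there is a coordinate $u$ with $\nu_{u,j}(\sigma)\ge kj$.
\end{lm}

\begin{proof}
Suppose that $a=1$, or that $a>1$ is rational and $\deg_u\sigma_0\ge k$. We claim that $\sigma_0$ has an irreducible factor $P$ of multiplicity at least $k$, which involves $u$ if $a>1$.

Assume not, and put $\nu=\nu_{u,a}(\sigma)$. Let $s$ be the restriction of $\sigma$ to a generic plane. This plane has the form $\{w'=\lambda\xi+\ell(w)\xi'\}$ with $\ell=du(0)$, and $(u,\lambda)$ are local coordinates on it. We give them the weights $(a,1)$.

If $a=1$, the initial form $s_0$ is the restriction of $\sigma_0$, and its factors have the same multiplicities as those of $\sigma_0$. If $a>1$, then $w'-\lambda\xi$ has weight greater than $1$, so $s_0=\sigma_0(u,\lambda\xi)$. In this case the factor $\lambda$ has multiplicity $\nu-a\deg_u\sigma_0<k$. The other multiplicities are those of the roots of $\sigma_0(\,\cdot\,,\xi)$, and for generic $\xi$ these are multiplicities of factors of $\sigma_0$ involving $u$.

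Thus all factors of $s_0$ have multiplicity less than $k$. Their zero sets are smooth and disjoint outside the origin, so $s_0$ vanishes there to order less than $k$. As $r\to0$, the functions $s_r=r^{-\nu}s(r^au,r\lambda)$ tend to $s_0$ locally uniformly. Fix a point other than $0$. By the Weierstrass preparation theorem, near this point and on lines of a suitable direction, $|s_r|$ is uniformly comparable to the modulus of a monic polynomial of degree less than $k$. So the integrals of $|s_r|^{-2/k}$ over $\overline P_1\setminus P_{1/2}$ are bounded, and
\[
\int_{P_r\setminus P_{r/2}}|s|^{-2/k}\lesssim r^{2(a+1-\nu/k)} ,
\]
where the polydiscs are now taken in the plane. The exponent is positive, so $|s|^{-2/k}$ is integrable at $0$. This contradiction proves the claim.

The factor $P$ is weighted homogeneous, of weight at most $\nu/k<a+1$. So $P$ is linear if $a=1$. If $a>1$, then $P=u-Q(w')$ up to a constant factor, and $Q\neq0$ is possible only when $a$ is an integer.

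We now show by induction on $j$ that, for some $u$, the right derivative of $\nu_{u,a}(\sigma)$ at $a=j$ is at least $k$. This implies $\nu_{u,j}(\sigma)\ge kj$. For $j=1$ take $u=P$. Suppose that $u$ serves for $j$ but not for $j+1$. Let $a\in(j,j+1]$ be the first point where the right derivative is less than $k$. The left derivative there is at least $k$, so the claim gives a factor $u-Q$. Here $Q\ne0$, since $u$ has multiplicity less than $k$. Hence $a=j+1$, and $u-Q$ serves for $j+1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{structure}]
Suppose first that the zero set of $\cJ(\f)$ contains a hypersurface through $0$. On a ball this hypersurface has a reduced defining function $u$, and $u$ divides every germ of $\cJ(\f)$. Then (M1) and compactness give (a).

Otherwise the zero set has codimension at least $2$ at the origin. So generators $s_i$ of $\cJ(\f)_0$ satisfy $\sum|s_i|\gtrsim|w|^N$ near $0$ on some plane, for some $N$. For any coordinate $u$, the set $\{u=0\}$ contains a curve through $0$ in this plane. Hence $\min_i\nu_{u,a}(s_i)\le N$. By (M2) and \eqref{lower}, there is $c>1$ such that
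\begin{equation}\label{growth}
\nu_{u,a}(\f)\le(a+n+N)/c\qquad\text{for all }u,a .
\end{equation}

Assume that (b) fails, so that $\nu_{u,a}(\f)<a+1$ for all $u,a$. If $m$ and $j$ are large, \eqref{growth} and Lemma~\ref{approx} give $\nu_{u,j}(\sigma_m)<(m-1)j$ for all $u$. By Lemma~\ref{newton} with $k=m-1$, there must be $u_m,a_m$ with $\nu_{u_m,a_m}(\sigma_m)\ge(m-1)(a_m+1)$. Therefore
\[
\nu_{u_m,a_m}(\f)\ge\Bigl(1-\frac{3n+1}m\Bigr)(a_m+1).
\]
By \eqref{growth} the $a_m$ are bounded. Passing to a subsequence, we get $a_m\to a$ and $\nu_{u_m,a_m}(\f)\to a+1$.

Suppose that $u_m$ and $u_l$ have contact order $j<a$, with $m,l$ large. Apply \eqref{slopes} with the weights $a_m,a_l$. Since $\nu<j+1$, the left side is at least $2-o(1)$. The right side is at most $3/2$ if $j\ge2$. If $j=1$, it is the Lelong number of $\f$, a fixed number less than $2$. This is impossible, so the contact order is at least $a$ for all large $m,l$.

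Thus $\nu_{u_m,a}(\f)$ is eventually constant. By \eqref{lip} it equals $a+1$, a contradiction.
\end{proof}

\section{Necessity}

\subsection{A Bellman function}
Berndtsson and Ransford \cite{BR} and S\l odkowski \cite{Slo} solved Bezout equations by means of analytic families of sets of pointwise solutions. We go in the opposite direction and produce such a family from solvability. For $w,\eta\in\C^2$ write $w\wedge\eta=w_1\eta_2-w_2\eta_1$.

\begin{prop}\label{bell}
Let $G\subset(\C^2\setminus\{0\})\times\C$ be a bounded domain such that $\tau\in I(f)$ for every analytic map $(f,\tau):\D\to G$. Then there are $K<\infty$, a Borel row function $g(w,\zeta)$ and a Borel function $V(w,\zeta)$ on $G$ such that
\[
gw=\zeta,\qquad|g|\le K,\qquad0\le V\le K/|w|,
\]
and the function
\begin{equation}\label{B}
B(w,\zeta,\eta)=\re(g\eta)+V\,|w\wedge\eta|
\end{equation}
is psh on $G\times\C^2$.
\end{prop}

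\begin{proof}
By a \emph{disc} we mean a map analytic near $\overline\D$. We first show that there is $K_0$ such that $gf=\tau$ has a solution with $\|g\|_\infty\le K_0$ for every disc $(f,\tau)$ in $G$.

Suppose that there are discs $(f^k,\tau^k)$ admitting no solution of norm at most $k$. Choose bounded analytic rows $b_k$ with $b_kf^k=1$. Transfer the $k$-th disc to $D_k=3k+\overline\D$, and join consecutive discs by paths in $G$. This gives a continuous map of $X=[3,\infty)\cup\bigcup_{k\ge1} D_k$ into $G$, analytic in the interior of $X$.

The complement of $X$ in the sphere is connected and locally connected, and the components of its interior have bounded diameters. On such a set, Nersesyan's theorem \cite[Ch.~IV, \S3]{Gai} allows approximation by an entire map within any positive continuous error. Choose the error so small that $X$ is still mapped into $G$, and at most $1/\|b_k\|_\infty$ on $D_k$.

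The entire map sends a simply connected neighborhood of $X$, other than $\C$, into $G$. By the Riemann mapping theorem, its Bezout equation has a bounded solution $g$ there. On $D_k$ the row $g-(gf^k-\tau^k)b_k$ solves the original equation and has norm at most $2\|g\|_\infty+1$. For large $k$ this is a contradiction.

Now put $\ell=\re(\zeta w^*\eta)/|w|^2$ and
\[
B_+(w,\zeta,\eta)=\max\{\re(g\eta): gw=\zeta,\ |g|\le K_0\}=\ell+r|w\wedge\eta| ,
\]
where $r=|w|^{-1}(K_0^2-|\zeta|^2/|w|^2)^{1/2}$. Constant discs show that the set of such $g$ is not empty. Let $B_0(w,\zeta,\eta)$ be the infimum of $\int_\T B_+(f,\tau,h)$ over all discs $(f,\tau,h)$ in $G\times\C^2$ with center $(w,\zeta,\eta)$. By Poletsky's theorem \cite{Pol}, this envelope of an upper semicontinuous function on a domain in $\C^N$ is psh or identically $-\infty$.

If $gf=\tau$ and $\|g\|_\infty\le K_0$, then $\int_\T B_+(f,\tau,h)\ge\re\int_\T gh=\re(g(0)\eta)$. Together with $B_0\le B_+$ this gives $|B_0-\ell|\le r|w\wedge\eta|$. Replacing $h$ by $h+bf$, $b\in\C$, we see that $B_0-\ell$ depends on $\eta$ only through $Z=w\wedge\eta$. It is also positively homogeneous in $Z$. Therefore the psh function
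\[
B=\frac1\pi\int_0^{2\pi}B_0(w,\zeta,e^{i\vartheta}\eta)(1+\cos\vartheta)\,d\vartheta
\]
equals $\ell+\re(\lambda Z)+V|Z|$ with $|\lambda|,|V|\le2r$. This is \eqref{B} with $K=3K_0$. Finally $V\ge0$, because $B(\eta)+B(-\eta)=2V|Z|$ is psh in $\eta$.
\end{proof}

For $A\in GL_2(\C)$ and $s\ne0$, the function $B(Aw,s\zeta,s^{-1}A\eta)$ is again psh and of the form \eqref{B}, with $g$ and $V$ replaced by
\begin{equation}\label{group}
s^{-1}g(Aw,s\zeta)A,\qquad|s^{-1}\det A|\,V(Aw,s\zeta).
\end{equation}
The identity $gw=\zeta$ is preserved. We will make $g$ and $V$ smooth by averaging over $A$ and $s$.

\begin{lm}\label{levi}
Let \eqref{B} be psh, and put $\lambda=g_1/w_2$. Along any complex line in the variables $(w,\zeta)$ on which $g$ and $V$ are smooth we have, for $w_2\neq0$,
\[
|\Delta\lambda|\le\Delta V,\qquad|\pb\lambda|^2\le V\Delta V .
\]
\end{lm}

\begin{proof}
Taking $\eta=(Z/w_2,0)^T$, we see that $\re(Z\lambda)+|Z|V$ is psh. Let $z$ be the parameter on the line, and put $Z=Z_0e^{bz}$ with $|Z_0|=1$. At $z=0$ we get
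\[
\tfrac14V|b|^2+\re(b\,\pb V)+\Delta V+\re\bigl(Z_0(\Delta\lambda+b\,\pb\lambda)\bigr)\ge0 .
\]
The case $b=0$ is the first inequality. Adding the cases $(Z_0,b)$ and $(-Z_0,-b)$ gives $|b||\pb\lambda|\le\frac14V|b|^2+\Delta V$ for all $b$, which is the second.
\end{proof}

\subsection{Proof of Theorem~\ref{main}, part (2)}
Suppose that $e^{-2\f}$ is integrable near $0$ on some plane. Considering only maps $f$ into this plane, we may assume $n=2$. By (M2), $e^{-2c^2\f}$ is integrable near $0$ for some $c>1$. Also $e^{c\f}\lesssim e^\f\psi(-\f)$, since $\ln\psi(x)=o(x)$.

Restrict $e^{c\f}$ to a small ball and rescale. We obtain a continuous $\Phi\le1$, admissible on $\B$, such that $\ln\Phi$ is psh near $\overline\B$ and
\begin{equation}\label{vol}
\operatorname{vol}\{w\in\B:\Phi(w)\le\delta\}\lesssim\delta^{2c}.
\end{equation}
Taking $f\equiv0$ shows that $\Phi(0)=0$. The closed pluripolar set $\{\Phi=0\}$ does not disconnect $\B$, so Proposition~\ref{bell} applies to $G=\{w\in\B,\ |\zeta|<\Phi(w)\}$. Fix a small $\delta>0$, put $T=\ln\delta^{-1}$, and restrict $g$ and $V$ to $\zeta=\delta$. Then $V$ is psh on $\{\Phi>\delta\}$, as one sees from $B(\eta)+B(-\eta)$. Constants below do not depend on $\delta$.

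\emph{A bound for $V$.} The compact set $X=\{|w|\le0.9,\ \Phi\le\delta\}$ equals its psh hull in $\B$, hence its holomorphic hull \cite[Theorem 4.3.4]{Hor}. So if $|w^0|<0.9$ and $w^0\notin X$, there is an analytic $s$ with $|s(w^0)|>\max_X|s|$. The curve $\{s=s(w^0)\}$ misses $X$, and the maximum principle on it gives $V(w^0)\le K/0.9$.

Mollifying $\ln^+(\Phi/\delta)$, choose a smooth psh $\rho$ with $0\le\rho-\ln^+(\Phi/\delta)\le1/2$. Average \eqref{group} with $s=1$ and $A$ close to the identity. This makes $g$ and $V$ smooth on $\Omega=\{|w|<0.8,\ \rho>1\}$, with $|g|\le 2K$ and $V\le2K$.

Write $g=\delta w^*/|w|^2+\lambda_0\cdot(w_2,-w_1)$, so that $|\lambda_0|\le2K/|w|$. The $(0,1)$-form $\pb(g_1/w_2)$ extends to the smooth $\pb$-closed form
\[
\omega=\delta\,\omega_0+\pb\lambda_0,\qquad\omega_0=\frac{\bar w_2\,d\bar w_1-\bar w_1\,d\bar w_2}{|w|^4},
\]
on $\Omega$. By Lemma~\ref{levi}, $i\bar\omega\wedge\omega\lesssim dd^cV$.

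\emph{An $L^2$ estimate.} Let $\theta$ be a fixed smooth function of $\rho$, equal to $0$ for $\rho\le4$ and to $1$ for $\rho\ge5$. Put $\hat V=\max(V+2K(\rho-3),0)$ on $\Omega$, and $\hat V=0$ where $\rho<2$. This function is psh on $\{|w|<0.8\}$, it is $O(T)$, and $dd^c\hat V\ge dd^cV$ where $\rho>3$. Also $i\p\theta\wedge\pb\theta\lesssim dd^c\rho^2$.

For bounded psh $u_1,u_2$, the Chern--Levine--Nirenberg inequality \cite[Ch.~III]{Dem} bounds the mass of $dd^cu_1\wedge dd^cu_2$ on a compact subset by $C\|u_1\|_\infty\|u_2\|_\infty$. Hence
\begin{equation}\label{cln}
\int_{|w|<1/2}\bigl(|\pb\theta\wedge\omega|^2+|\pb\theta|^2\bigr)\lesssim\int_{|w|<1/2}dd^c\rho^2\wedge dd^c(\hat V+|w|^2)\lesssim T^3 .
\end{equation}

\emph{The contradiction.} Fix a smooth $\chi$, supported in $\{|w|<1/2\}$ and equal to $1$ for $|w|\le1/4$. Let $dw=dw_1\wedge dw_2$. Since $\chi\theta$ has compact support in $\Omega$, Stokes' theorem gives
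\[
\delta\int\theta\,\pb\chi\wedge\omega_0\wedge dw=-\int\pb\theta\wedge(\chi\omega+\lambda_0\,\pb\chi)\wedge dw .
\]
As $\delta\to0$ we have $\theta\to1$ almost everywhere. By the Bochner--Martinelli formula, the integral on the left tends to a non-zero constant. On the right, $\pb\theta$ is supported in $\{\Phi\le e^5\delta\}$. So \eqref{vol}, \eqref{cln} and the Cauchy--Schwarz inequality give $\delta\lesssim\delta^c(\ln\delta^{-1})^{3/2}$. This is false for small $\delta$. \hfill\qed

\section{The exact test for two generators}

We now prove Theorem~\ref{two}. If $\Phi\lesssim r_j$, then $f_j$ divides $\tau$, so we exclude these two cases. Put
\[
h(x,y)=-\ln\Phi(e^{-x},e^{-y}),\qquad H=h-x-y .
\]
Both functions are concave on $[0,\infty)^2$, and $h$ is non-decreasing in each variable. Moreover $L(t)=\int_0^te^{H(x,t-x)}dx$.

For $d_\alpha=(\alpha,1-\alpha)$, $0\le\alpha\le1$, the quotient $(H(rd_\alpha)-H(0))/r$ decreases to a limit $H_\infty(\alpha)\ge-1$ as $r\to\infty$. The limit is concave and upper semicontinuous, hence continuous. By Dini's theorem the convergence is uniform. If $H_\infty(1)\ge0$, then $\Phi\le\Phi(r_1,1)\lesssim r_1$, which we excluded. The same holds for $H_\infty(0)$. So for some $\e>0$,
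\begin{equation}\label{axes}
H(x,y)\le-\e t\qquad\text{if $t=x+y$ is large and }\min(x,y)\le\e t .
\end{equation}

On the segment $x+y=t$, let $\mu=\mu(t)$ be the maximum of $H$, attained at $x=x_0$. Let $J(t)$ be the subsegment where $H\ge\mu-1$, and let $W=W(t)$ be its length in the variable $x$. Concavity gives
\begin{equation}\label{width}
H(x,t-x)\le\mu+1-|x-x_0|/W,\qquad\text{and so}\qquad L(t)\asymp We^{\mu}.
\end{equation}

\subsection{Sufficiency}
Assume \eqref{test}. Then $L$ does not tend to $0$, so $H_\infty(\alpha)\ge0$ for some $\alpha\in(0,1)$. For any point $P$ of the quadrant, $h(P+rd_\alpha)\ge h(rd_\alpha)\ge h(0)+r$. A concave function bounded below on a ray is non-decreasing, so
\begin{equation}\label{mono}
H(P+rd_\alpha)\ge H(P)\qquad\text{for }r\ge0 .
\end{equation}
It follows that $L$ and $\mu$ are non-decreasing, and that $\Phi(sr_1,sr_2)\le s\,\Phi(r_1,r_2)$ for $0\le s\le1$.

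The last inequality settles the cases $f_1\equiv0$ and $f_2\equiv0$. It also allows us to divide $f_1,f_2,\tau$ by a common Blaschke factor of $f_1$ and $f_2$. Our bounds will depend only on $\Phi$. After a dilation we may thus assume that the data are analytic near $\overline\D$, that $f_1,f_2$ have no common zero there, and that $\tau\not\equiv0$.

Regard $x=-\ln|f_1|$, $y=-\ln|f_2|$, $t=x+y$ and $v=x-\alpha t$ as functions of $z$. They are harmonic off the zeros of $f_1f_2$. The function $R=\tau/(f_1f_2)$ satisfies $|R|\le e^{-H}$.

For $k\ge0$ put $T_k=2^k$, $W_k=W(T_k)\le T_k$ and $b_k=e^{1-\mu(T_k)}$. Let $J_k$ be $J(T_k)$, viewed as an interval of the $v$-axis, and let $\hat J_k$ be the convex hull of $J_k\cup J_{k+1}$. By \eqref{mono} and concavity,
\begin{equation}\label{Rk}
|R|\le b_k\quad\text{if } t\ge T_k,\ v\in J_k,\quad\text{or if } t\ge2T_k,\ v\in\hat J_k .
\end{equation}
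Enlarging $b_0$, we also have $|R|\le b_0$ for $t\le16$. By \eqref{test} and \eqref{width},
\begin{equation}\label{sum}
\sum_k b_kT_k/W_k<\infty .
\end{equation}

\begin{lm}\label{kappa}
The function
\[
\kappa_k=b_k\one_{\{t\le16T_k\}}\bigl(T_k^{-2}|\p t|^2+W_k^{-2}\one_{J_k}(v)|\p v|^2\bigr)
\]
is at most $\Delta V_k$ for a subharmonic $V_k$ with $0\le V_k\lesssim b_kT_k/W_k$.
\end{lm}

\begin{proof}
Let $\varrho\ge0$ be the convex function with $\varrho''=\one_{J_k}/W_k$ that vanishes at the center of $J_k$. Since $|v|\le t$, we have $\varrho(v)\le(t+T_k)/2$. Take
\[
V_k=b_kT_k^{-2}(17T_k-t)_+^2+b_kW_k^{-1}\bigl(\varrho(v)+17T_k-t\bigr)_+ .
\]
This is a convex function of $(t,v)$, and it vanishes for $t\ge35T_k$, in particular near the zeros of $f_1f_2$. So it is subharmonic, and both estimates are immediate.
\end{proof}

Let $c_k(v)$ fall smoothly from $1$ to $0$ on the middle third of $J_k$, with $|c_k^{(j)}|\lesssim W_k^{-j}$. Let $\chi$ rise smoothly from $0$ to $1$ on $[5,7]$. Put $c=c_0(v)$ for $t\le4$, and
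\[
c=c_k(v)+\chi(t/T_k)\bigl(c_{k+1}(v)-c_k(v)\bigr)\qquad\text{on }S_k=\{4T_k\le t\le8T_k\}.
\]
We apply Lemma~\ref{wolff} to
\[
g^0=\bigl(c\,\tau/f_1,\ (1-c)\tau/f_2\bigr),\qquad\omega=R\,\pb c\;e_2\wedge e_1 ,
\]
where $e_1,e_2$ are the coordinate functionals.

On $S_k$ we have $\hat J_k\subset[-\alpha t/2,(1-\alpha)t/2]$. Near a zero of $f_1$, $y$ is bounded and $v=(1-\alpha)t-y$, so $c=0$ there. Likewise $c=1$ near the zeros of $f_2$. Hence $g^0$ and $\omega$ are smooth.

Next, $c\tau/f_1$ is bounded. This is clear for $t\le4$. If $v\le0$, then $h(x,y)\ge h((x/\alpha)d_\alpha)\ge h(0)+x$, so $|\tau|\lesssim|f_1|$. If $v\ge0$ and $c\ne0$ at a point of $S_k$, then $v$ lies between $0$ and the right end of $\hat J_k$. There $H\ge H(0)-1$ by concavity, so $|R|\lesssim1$. The second entry of $g^0$ is treated in the same way.

To estimate $\omega$ on $S_k$ we use a cutoff $\theta_k=\theta(t/T_k)\vartheta_k(v)$ with values in $[0,1]$. Here $\theta$ equals $1$ on $[4,8]$ and is supported in $[2,16]$. The function $\vartheta_k$ equals $1$ on the convex hull of the middle thirds of $J_k$ and $J_{k+1}$. On each side it falls to $0$ within the adjacent outer third of $J_k$ or $J_{k+1}$, at the scale of that interval. Then $\theta_k=1$ on the part of $S_k$ where $\p c\ne0$. Since $t$ and $v$ are harmonic, \eqref{Rk} gives
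\[
|R|\bigl(\one_{S_k}(|\p c|^2+|\Delta c|)+|\p\theta_k|^2+|\Delta\theta_k|\bigr)\lesssim\kappa_k+\kappa_{k+1}.
\]
As $R$ is analytic on the support of $\theta_k$, it follows that
\[
\Delta(\theta_k^2|R|)\ge\frac{\theta_k^2|R'|^2}{8|R|}-C(\kappa_k+\kappa_{k+1}).
\]
On $S_k$ we have $|\omega|^2\lesssim\kappa_k+\kappa_{k+1}$ and
\[
|\p\omega|\le|R'||\p c|+|R||\Delta c|\lesssim\theta_k^2|R'|^2/|R|+\kappa_k+\kappa_{k+1}.
\]
Apply \eqref{riesz} to $\theta_k^2|R|+C(V_k+V_{k+1})$ with $C$ large. We get
\[
\bigl[\one_{S_k}(|\omega|^2+|\p\omega|)\bigr]\lesssim b_kT_k/W_k+b_{k+1}T_{k+1}/W_{k+1}.
\]
The region $\{t\le4\}$ is handled in the same way, using $\kappa_0$ and a cutoff in $t$ alone. Summing by \eqref{sum} completes the proof of sufficiency. \hfill\qed

\subsection{Necessity}
Let $\Phi$ be admissible. Apply Proposition~\ref{bell} to
\[
G=\{0<|w_1|,|w_2|<1,\ 0<|\zeta|<\Phi(|w_1|,|w_2|)\}.
\]
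Average \eqref{group} over $s$ and diagonal $A$. We take the arguments of the three parameters uniformly distributed, and their moduli smoothly distributed in $(e^{-1},1)$. Then $V$ and $c:=g_1w_1/\zeta$ become smooth functions of
\[
x=-\ln|w_1|,\qquad y=-\ln|w_2|,\qquad\sigma=\ln|\zeta/(w_1w_2)| ,
\]
defined for $-\ln|\zeta|>h(x+1,y+1)$. Since the averaging is a convolution in these variables,
\begin{equation}\label{apriori}
|c|+|\nabla c|\lesssim e^{y-\sigma},\qquad|1-c|\lesssim e^{x-\sigma},\qquad0\le V\lesssim e^{\min(x,y)} .
\end{equation}

Replace $h$ by a smooth average of $1+h(x+\xi,y+\xi')$ over $\xi,\xi'\in[1,2]$. The new $L(t)$ is at most a constant times the old $L(t+4)$, and \eqref{axes} persists with a smaller $\e$. So it suffices to prove \eqref{test} for the new $h$. Now $H$ is smooth, and $V,c$ are smooth for $x,y>0$ and $\sigma\le-H(x,y)$.

Apply Lemma~\ref{levi} in logarithmic coordinates, with $\lambda=c\,\zeta/(w_1w_2)$. For all $\xi\in\C^3$,
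\[
e^\sigma\bigl|\nabla^2c(\xi,\bar\xi)+2\xi_\sigma\nabla c\cdot\bar\xi\bigr|\le\nabla^2V(\xi,\bar\xi).
\]
In particular $V$ is locally convex. It is bounded as $\sigma\to-\infty$, so $V_\sigma\ge0$. By polarization, for every real direction $\xi$,
\[
|\p_\sigma(e^{2\sigma}c_\xi)|=e^{2\sigma}|c_{\sigma\xi}+2c_\xi|\le2e^\sigma(V_{\sigma\sigma}V_{\xi\xi})^{1/2}.
\]
Integrate from $\sigma=-\infty$, using \eqref{apriori} and the Cauchy--Schwarz inequality:
\begin{equation}\label{cxi}
|c_\xi|\le2e^{-\sigma}V_\sigma^{1/2}\Bigl(\int_0^\infty e^{-2r}V_{\xi\xi}(x,y,\sigma-r)\,dr\Bigr)^{1/2}.
\end{equation}

For $r\ge0$ let $U_r(x,y)=V(x,y,-H(x,y)-r)$. Along any line in the $(x,y)$-plane,
\begin{equation}\label{second}
U_r''=V_{\xi\xi}+(-H'')V_\sigma ,
\end{equation}
where $\xi$ is the corresponding tangent vector to the graph of $-H$. Both terms are non-negative, so $U_r$ is convex. By \eqref{apriori}, $U_r\lesssim1$ near the ends of each segment $x+y=t$. So $0\le U_r\lesssim1$ everywhere, and $U_r$ is non-increasing in each variable.

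From now on a prime denotes $d/dx$ along the segment $x+y=t$. On its middle part $I_t=\{\e t\le x\le(1-\e)t\}$, convexity and monotonicity give
\[
|U_r'|\le k_r(t):=\frac4{\e t}\bigl(U_r(\e t/2,\e t/2)-U_r(t,t)\bigr).
\]
The integral $\int_1^\infty k_r\,dt$ telescopes, and so it is bounded uniformly in $r$. Hence $k=k_0+k_1+\int_0^\infty e^{-2r}k_r\,dr$ is integrable on $[1,\infty)$. It remains to prove that
\begin{equation}\label{goal}
k(t)L(t)\gtrsim1\qquad\text{for large }t.
\end{equation}

On the segment $x+y=t$ put
\[
\gamma(x)=c(x,y,-H-1),\qquad D=U_0-U_1,\qquad Q=\int_0^\infty e^{-2r}U_r''\,dr .
\]
Then $0\le D\lesssim1$, $\int_1^{t-1}Q\,dx\lesssim1$ and $\int_{I_t}Q\,dx\le2k(t)$. By convexity $V_\sigma\le D$ at $\sigma=-H-1$. So \eqref{cxi} and \eqref{second} give
\[
|\gamma'|\lesssim e^H(DQ)^{1/2}.
\]
By \eqref{axes} and \eqref{apriori}, $\gamma(1)\to1$ and $\gamma(t-1)\to0$ as $t\to\infty$. The set where $H\le-\e t/2$ contributes only $O(t^{1/2}e^{-\e t/2})$ to $\int_1^{t-1}|\gamma'|$. For large $t$ we conclude that $\mu(t)>-\e t/2$, so that $J(t)\subset I_t$ by \eqref{axes}, and that
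\begin{equation}\label{almost}
1\lesssim\Bigl(\int_{I_t}|\gamma'|\,dx\Bigr)^2\lesssim k(t)\int_{I_t}e^{2H}D\,dx .
\end{equation}

Integrating \eqref{second} over $0\le r\le1$ gives $(-H'')D\lesssim Q$. At both ends of $J(t)$ we have $H=\mu-1$, so $\int_{J(t)}(-H'')\,dx\ge2/W$. Therefore $\min_{J(t)}D\lesssim k(t)W$. Since $|D'|\le k(t)$ on $I_t$, we get
\[
D(x)\lesssim k(t)\,(W+|x-x_0|)\qquad\text{on }I_t .
\]
By \eqref{width}, the right side of \eqref{almost} is $\lesssim(k(t)We^\mu)^2\asymp(k(t)L(t))^2$. This proves \eqref{goal} and Theorem~\ref{two}. \hfill\qed

\section{Concluding remarks}

The positive results use the same kind of Carleson measure estimates as \cite{T07} and \cite{HW}. The gain comes from the choice of the smooth solution $g^0$. We pass from one generator to the others where the majorant is smallest relative to their product. Proposition~\ref{structure} shows that, under \eqref{NI}, one extra generator $u(f)$ is enough to describe this place.

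The negative results rest on Proposition~\ref{bell}, and nothing is lost in passing to it. Indeed, suppose that $B$ exists, and let $(f,\tau)$ be a disc in $G$. For a polynomial $\eta$ with $\eta(0)=0$ and for $b\in L^1(\T)$,
\[
0\le\int_\T B(f,\tau,\eta)\le2K\|\eta+bf\|_1-\re\int_\T b\tau .
\]
The Hahn--Banach theorem then gives an analytic $g$ with $gf=\tau$ and $\|g\|_\infty\le2K$.

\subsection{Open problems}
Theorem~\ref{main} identifies the admissible weights $\f$, but not the weakest correction $\psi$ for each of them. Theorem~\ref{two} does this only for two generators and majorants depending on their moduli. We do not know an explicit test for a general psh majorant.

For $n=2$, Theorem~\ref{main} says that $|\tau|\le e^{\f(f)}\psi(-\f(f))$ implies $\tau\in I(f)$ whenever $\cJ(\f)$ lies in the maximal ideal at $0$. It is natural to ask whether, for every psh $\f$, such a $\tau$ belongs to the ideal generated by the functions $s(f)$, where $s$ is a section of $\cJ(\f)$ near $\overline\B$.

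\end{document}
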